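\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{eje}[teo]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\Gamma^q_\alpha(w)}

\begin{document}
\title{Normability and optimal triangle inequalities for the Lorentz spaces $\Gamma^q_\alpha(w)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'\i n and Soria proved that $\Gamma^q_1(w)$ is a Banach space exactly when $w\in R_q$. We characterize the normability of $\G$ for all $0<\alpha<q<\infty$, and show that for $q\ge1$ it already follows from the quasi-triangle inequality or, for nondegenerate weights, from linearity alone. We also determine when the defining functional is a norm, and find the order of the best constant in the triangle inequality for every weight. For $\Gamma^q_1(w)$, the $q$-th power of this constant lies between $[w]_{R_q}$ and $[w]_{R_q}+1$, and both bounds are optimal.
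\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020:} 46E30, 26D10

\medskip\noindent{\bf Keywords:} Lorentz spaces, normability, Hardy operator, level function, best constants.

\section{Introduction}

The normability of a weighted Lorentz space is governed by the behaviour of the Hardy operator on decreasing functions (see \cite{Sa}, \cite{CGS}, \cite{CRS}). Mart\'\i n and Soria \cite{MS} introduced the spaces $\G$, which join $\Gamma^q(w)$ to $\Lambda^q(w)$. Their main theorem says that $\Gamma^q_1(w)$ is a Banach space precisely when $w$ belongs to Neugebauer's class $R_q$ (\cite{Ne}). They found the condition $B_q$ for $\alpha>1$, but no characterization in terms of the weight for $0<\alpha<1$. We settle the whole range, weaken the hypothesis of being a Banach space, and give these theorems a sharp quantitative form. The best constant in the triangle inequality was computed for $L^{p,s}$ by Barza, Kolyada and Soria \cite{BKS}, and $\Lambda^q(w)$ with $w$ increasing was studied in \cite{BaS}. Our estimates hold for arbitrary weights.

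\medskip
In section 2 we prove that, for $0<\alpha<q$, the space $\G$ is quasi-normed if and only if $w\in R_q$ (when $\alpha=1$) or $w\in B_q$ (when $\alpha\ne1$), and that it is then a Banach space if and only if $q\ge1$ (Theorem~\ref{main}). For nondegenerate weights, these conditions follow as soon as $\G$ is closed under addition (Theorem~\ref{linear}). In section 3 we study the best constant $T$ in the triangle inequality. For $1\le\alpha\le q$ we obtain
$$K^{q/\alpha}\le T^{q/\alpha}\le K^{q/\alpha}+1,$$
where $K$ is the weak-type norm of the Hardy operator (Theorem~\ref{sharp}). For $\alpha<1$ we compute $T$ up to absolute constants (Theorem~\ref{small}). We then extend to all $\alpha>0$ Lorentz's description of the case $T=1$ (Theorem~\ref{lorentz}), and close with examples on optimality.

\medskip
Throughout, the words positive and decreasing are used in the wide sense. A weight $w$ is a positive function, integrable on bounded subsets of $\R^+$. We put $W(t)=\int_0^tw$ and assume that $W(t)>0$ for $t>0$, since otherwise the functionals below (with $\alpha>0$) vanish on nonzero functions. We write $f^*$ for the decreasing rearrangement, $F(t)=\int_0^tf^*$, $f^{**}(t)=F(t)/t$, and $g\prec f$ if $g^{**}\le f^{**}$. The cone of bounded, positive, decreasing functions on $\R^+$ with bounded support is denoted by $\D$. For $\phi$ positive and decreasing,
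\begin{equation}\label{cake}
\int_0^\infty\phi\,w=\int_0^\infty W(|\{\phi>\lambda\}|)\,d\lambda .
\end{equation}
Hence the left-hand side increases with $W$ (Hardy's lemma, see \cite{BS}).

\section{Normability of the spaces $\G$}

We first recall the spaces and the classes of weights, together with what is known about them.

\begin{defin}
Let $0<q<\infty$ and $0\le\alpha\le q$. The space $\G$ consists of the measurable functions on $\R^N$ for which
$$\|f\|=\|f\|_{\G}=\bigg(\int_0^\infty (f^*(t))^\alpha(f^{**}(t))^{q-\alpha}w(t)\,dt\bigg)^{1/q}<\infty .$$
Thus $\Gamma^q(w)=\Gamma^q_0(w)\subset\G\subset\Gamma^q_q(w)=\Lambda^q(w)$. We call $\G$ a Banach space if $\|\cdot\|$ is equivalent to a complete norm.
\end{defin}

\begin{defin}
Put $\Omega(t)=W(t)/t^q$. We say that $w\in B_q$ if $\int_t^\infty w(x)x^{-q}\,dx\le C\,\Omega(t)$ for all $t>0$, and that $w\in R_q$ if
$$[w]_{R_q}=\sup_{0<s\le t}\frac{\Omega(t)}{\Omega(s)}<\infty .$$
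\end{defin}

Part (i) of the next theorem is due to Ari\~no and Muckenhoupt \cite{AM} (see \cite{CRS} for $q<1$). The remaining parts are Theorems 2.14, 2.16 and 2.17 of \cite{MS}.

\begin{teo}\label{known}
(i) The functionals of $\Lambda^q(w)$ and $\Gamma^q(w)$ are equivalent if and only if $w\in B_q$.

(ii) For $q\ge1$, $\Gamma^q_1(w)$ is a Banach space if and only if $w\in R_q$.

(iii) For $1<\alpha\le q$, $\G$ is a Banach space if and only if $w\in B_q$.

(iv) For $0<\alpha<1$, $\Gamma^1_\alpha(w)$ is a Banach space if and only if $w\in R_1$ and $\Gamma^1_\alpha(w)=\Lambda^1(w)$.
\end{teo}

The normability of $\Gamma^q(w)$ is described in \cite{KM} and \cite{Sou}, so from now on $\alpha>0$. Then $\|\chi_E\|^q=W(|E|)$, and $0\le f_n\uparrow f$ implies $\|f_n\|\uparrow\|f\|$. We regard functions on $\R^+$ as radial functions on $\R^N$, by means of the linear map $\phi\mapsto\phi(c_N|x|^N)$, which preserves rearrangements when $c_N$ is the volume of the unit ball.

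\begin{defin}
We denote by $Q,T,M,K\in[1,\infty]$ the least constants in the inequalities
\begin{align*}
\|f+g\|&\le Q(\|f\|+\|g\|), &
\Big\|\sum_{j=1}^mf_j\Big\|&\le T\sum_{j=1}^m\|f_j\|\quad(m\ge1),\\
\|g\|&\le M\|f\|\quad(g\prec f), &
\sup_{t>0}f^{**}(t)W^{1/q}(t)&\le K\|f\| .
\end{align*}
\end{defin}

Thus $K$ is the norm of the embedding $\G\subset\Gamma^{q,\infty}(w)$. The space is Banach if and only if $T<\infty$. Indeed, in that case $\inf\{\sum\|f_j\|:f=\sum f_j\}$, taken over finite sums, is an equivalent norm. It is complete because the inequality defining $T$ extends to series by monotone convergence.

Only the last estimate of the following lemma is not standard. It is the reason why these spaces are so rigid.

\begin{lem}\label{chain}
We have $[w]_{R_q}^{1/q}\le K\le M\le T$. If $0<\alpha<q$, then $M\le(2Q)^{q/(q-\alpha)}$.
\end{lem}

\begin{proof}
The first inequality follows by testing on characteristic functions, and the second from $f^{**}(t)\chi_{(0,t)}\prec f$.

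Let $g\prec f$ be decreasing. Choose step functions $g_m\uparrow g$ and $f_l\uparrow f$ in $\D$, with jumps at dyadic rationals. Given $m$ and $\theta<1$, we have $\theta g_m\prec f_l$ for large $l$, since it suffices to compare the primitives at the finitely many jumps of $g_m$. On a common grid, $\theta g_m$ is then dominated by a convex combination of permutations of $f_l$ (the Hardy--Littlewood--P\'olya theorem, see \cite{MO}). Hence $\theta\|g_m\|\le T\|f\|$, and $M\le T$.

For the last estimate we may assume that $0\ne g\in\D$, and that $f$ is decreasing with $g\prec f$ and $\|f\|<\infty$. Put $\lambda=\|g\|/\|f\|$. Since $g+\lambda f\ge g$ and $(g+\lambda f)^{**}\ge\lambda g^{**}$,
$$\lambda^{q-\alpha}\|g\|^q\le\|g+\lambda f\|^q\le(2Q)^q\|g\|^q .\qedhere$$
\end{proof}

The next lemma uses the test function from the proof of \cite[Theorem 2.16]{MS}, but compares it with characteristic functions from both sides.

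\begin{lem}\label{flat}
Let $w\in R_q\setminus B_q$ and $R=[w]_{R_q}$.

(i) For every $s>1$ there is $a>0$ such that
\begin{equation}\label{eqflat}
\Omega(a)/(2R)\le\Omega(x)\le R\,\Omega(a),\qquad a\le x\le as .
\end{equation}

(ii) Let $\alpha\ne1$ and $\lambda>1$. There are $s>1$ and nonzero $\phi\prec\psi$ in $\D$, constant on $(0,1)$ and null on $(s,\infty)$, such that, whenever \eqref{eqflat} holds,
$$\|\phi(\cdot/a)\|\ge\lambda\|\psi(\cdot/a)\|\quad\text{and}\quad\|\phi(\cdot/a)\|^q\approx W(a),$$
with constants independent of $a$.
\end{lem}

\begin{proof}
If $\Omega(as)<\Omega(a)/2$ for all $a$, then
$$\int_t^\infty\frac{w(x)}{x^q}\,dx\le s^q\sum_{k\ge1}\Omega(ts^k)\le s^q\,\Omega(t),$$
and $w\in B_q$. So $\Omega(as)\ge\Omega(a)/2$ for some $a$, and the $R_q$ condition gives (i).

Let $u\in\D$ be constant on $(0,1)$ and null on $(s,\infty)$. The nonempty level sets of $u^\alpha(u^{**})^{q-\alpha}$ have length between $1$ and $s$. By \eqref{cake} and \eqref{eqflat},
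$$\frac{J(u)}{2R}\le\frac{\|u(\cdot/a)\|^q}{W(a)}\le R\,J(u),\qquad J(u)=\int_0^\infty u^\alpha(u^{**})^{q-\alpha}\,d(x^q).$$
With $\ell=1+\log s$, consider
$$u_0=(\ell/s)\chi_{(0,s)},\qquad u_1=\min(1,1/x)\chi_{(0,s)},\qquad u_2=\ell\chi_{(0,1)} .$$
Then $u_0\prec u_1\prec u_2$, and
$$J(u_0)=J(u_2)=\ell^q,\qquad J(u_1)=1+\frac{q}{q-\alpha+1}\big(\ell^{q-\alpha+1}-1\big).$$
For $s$ large, we take $(\phi,\psi)=(u_0,u_1)$ if $\alpha>1$, and $(\phi,\psi)=(u_1,u_2)$ if $\alpha<1$.
\end{proof}

We can now prove the main result of this section.

\begin{teo}\label{main}
Let $0<\alpha<q<\infty$. The following are equivalent:

(a) $\|\cdot\|_{\G}$ is a quasi-norm.

(b) $\|g\|\le C\|f\|$ whenever $g\prec f$.

(c) Either $\alpha=1$ and $w\in R_q$, or $\alpha\ne1$ and $w\in B_q$.

\noindent Moreover, $\G$ is a Banach space if and only if $q\ge1$ and these conditions hold.
\end{teo}

\begin{proof}
By Lemma~\ref{chain}, (a) implies (b), and (b) implies $w\in R_q$. If $\alpha\ne1$ and $w\in R_q\setminus B_q$, then $M=\infty$ by Lemma~\ref{flat}. Thus (b) implies (c).

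Assume (c). If $\alpha=1$, then $q>1$ and the space is Banach by Theorem~\ref{known}(ii) (Corollary~\ref{one} gives an independent proof). If $\alpha\ne1$, then $\|\cdot\|\approx\|\cdot\|_{\Gamma^q(w)}$ by Theorem~\ref{known}(i). The latter functional is a quasi-norm, and a norm when $q\ge1$.

It remains to see that $T=\infty$ if $q<1$. Choose $t_k$ with $W(t_k)=2^{-k}W(1)$, and let $f_k=W(t_k)^{-1/q}\chi_{(0,t_k)}$. Then $\|f_k\|=1$, while
$$\Big\|\sum_{k=1}^mf_k\Big\|^q\ge\sum_{k=1}^m\frac{W(t_k)-W(t_{k+1})}{W(t_k)}=\frac m2 .\qedhere$$
\end{proof}

\begin{obs}
In particular, the two conditions in Theorem~\ref{known}(iv) amount to $w\in B_1$. The restriction $\alpha<q$ is essential for the equivalence, since $\Lambda^q(w)$ is quasi-normed whenever $W$ is doubling (see \cite{CRS}). For $q<1$, (b) can hold in a space which is not normable. The analogous phenomenon for Lorentz sequence spaces is studied in \cite{AAB}.
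\end{obs}

It is known that $\Lambda^q(w)$ need not be a linear space (\cite{CKMP}). For $0<\alpha<q$ and nondegenerate weights, linearity turns out to be as strong as all the conditions above.

\begin{teo}\label{linear}
Let $0<\alpha<q<\infty$, and assume that $\Omega(0+)=\infty$ and $\Omega(\infty)=0$. Then $\G$ is closed under addition if and only if condition (c) of Theorem~\ref{main} holds. In particular, for $q\ge1$, it is a linear space if and only if it is a Banach space.
\end{teo}

\begin{proof}
We assume that (c) fails, and construct $f,g\in\G$ with $f+g\notin\G$. For decreasing $u,v$, put
$$I(u,v)=\int_0^\infty u^\alpha(v^{**})^{q-\alpha}w .$$
Then $I(u,u)=\|u\|^q$ and $I(u,v)\le\|u+v\|^q$. We say that a sequence $(u_n)$ in $\D$ \emph{escapes} if $\|u_n\|\le C$, $u_n^{**}\le CW^{-1/q}$, and one of the following holds:

(I) $u_n$ vanishes on $(b_n,\infty)$, where $b_n\to0$;

(II) $u_n$ equals a constant $y_n$ on $(0,a_n)$, where $y_n\to0$ and $a_ny_n\to\infty$.

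\medskip
\emph{Step 1. If $(u_n)$ escapes and $\phi\in\D$, then $I(\phi,u_n)+I(u_n,\phi)\to0$.}

In case (I), $\|u_n\|_1=b_nu_n^{**}(b_n)\le C\Omega(b_n)^{-1/q}\to0$. So $u_n^{**}\to0$ pointwise in both cases. For $\theta<1$, the function $W^{-\theta}w$ is integrable on bounded intervals. Dominated convergence therefore gives $I(\phi,u_n)\to0$, and also $I(u_n,\phi)\to0$ in case (I).

In case (II), fix $L>1$ and put $\tau_n=L/y_n$. For large $n$ we have $\tau_n\le a_n$, so $u_n^{**}(t)\ge L/t$ when $t\ge\tau_n$. Since $\phi^{**}(t)\le C/(1+t)$,
$$I(u_n,\phi)\le\frac{CL^\alpha}{\tau_n^\alpha}\int_0^{\tau_n}(1+t)^{\alpha-q}w(t)\,dt+CL^{\alpha-q}\|u_n\|^q .$$
The first term tends to $0$, by an integration by parts and $W(t)=o(t^q)$. Now let $L\to\infty$.

\medskip
\emph{Step 2. For each $\lambda>1$ there are escaping sequences with $g_n\prec f_n$, $\|g_n\|=1$ and $\|f_n\|\le1/\lambda$.}

Suppose first that $w\notin R_q$. Take $a_n<b_n$ with $\Omega(a_n)/\Omega(b_n)\to0$, where $b_n$ maximizes $\Omega$ on $[a_n,\infty)$. If $\inf b_n>0$, then $\Omega(a_n)\to0$, and so $a_n\to\infty$. Hence, along a subsequence, $b_n\to0$ or $a_n\to\infty$. Put
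$$g_n=W(b_n)^{-1/q}\chi_{(0,b_n)},\qquad f_n=\frac{b_n}{a_n}W(b_n)^{-1/q}\chi_{(0,a_n)} .$$
Then $g_n\prec f_n$ and $\|f_n\|^q=\Omega(a_n)/\Omega(b_n)\to0$. The choice of $b_n$ gives $f_n^{**}\le W^{-1/q}$. If $b_n\to0$ we are in case (I). If $a_n\to\infty$, both functions have integral $\Omega(b_n)^{-1/q}\to\infty$ and height at most $\|f_n\|W(a_n)^{-1/q}\to0$, which is case (II).

Suppose now that $w\in R_q\setminus B_q$ and $\alpha\ne1$. Let $a_n$ satisfy \eqref{eqflat} with $s=n$. The intervals $[a_n,na_n]$ cannot stay in a compact subset of $(0,\infty)$. Hence, along a subsequence, $\Omega(a_n)\to\infty$ or $\Omega(a_n)\to0$. In the first case $na_n\to0$. In the second $a_n\to\infty$, and $W(\infty)=\infty$ because $W(na_n)\ge n^qW(a_n)/(2R)$. With $\phi,\psi$ as in Lemma~\ref{flat}(ii) and $n$ large, put
$$g_n=c_n\phi(\cdot/a_n),\qquad f_n=c_n\psi(\cdot/a_n),\qquad c_n=\|\phi(\cdot/a_n)\|^{-1}\approx W(a_n)^{-1/q}.$$
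The $R_q$ condition gives $f_n^{**}(t)\le Cc_n\min(1,a_n/t)\le CW(t)^{-1/q}$. Since $a_nc_n\approx\Omega(a_n)^{-1/q}$, the two cases yield (I) and (II) respectively.

\medskip
\emph{Step 3.} For $k=1,2,\dots$, apply Step 2 with $\lambda^{q-\alpha}=k16^{kq}$, and set $\tilde g_k=16^{-k}g_n$ and $\tilde f_k=16^{-k}\lambda f_n$. Then $I(\tilde g_k,\tilde f_k)\ge k$. By Step 1, we can choose $n=n(k)$ inductively so that
$$I(\tilde f_j,\tilde f_k)\le4^{-q(j+k)},\qquad I(\tilde g_j,\tilde g_k)\le4^{-q(j+k)}$$
for all $j,k$ (for $j=k$ this is automatic). Let $f=\sum\tilde f_k$ and $g=\sum\tilde g_k$. From $f\le\sup_j2^j\tilde f_j$ and $f^{**}\le\sup_k2^k\tilde f_k^{**}$ we get
$$\|f\|^q\le\sum_{j,k}2^{q(j+k)}I(\tilde f_j,\tilde f_k)<\infty,$$
and likewise $\|g\|<\infty$. However, $\|f+g\|^q\ge I(\tilde g_k,\tilde f_k)\ge k$ for every $k$.
\end{proof}

\begin{obs}
Some nondegeneracy is necessary. If $w(t)=t^q\chi_{(0,1)}(t)$ and $0<\alpha<q$, then $\|f\|\le F(1)$, and $\G$ coincides as a set with $L^1+L^\infty$. But $w\notin R_q$.
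\end{obs}

\section{Equivalent norms and optimal constants}

We now estimate $T$. Given $r\ge1$, we write
$$h_f=f^*(f^{**})^{r-1},\qquad d\sigma=rt^{r-1}\,dt .$$
The function $h_f$ is decreasing and satisfies
\begin{equation}\label{transfer}
\int_0^th_f\,d\sigma=F(t)^r;\qquad\text{if }r=q/\alpha,\text{ then }\ \|f\|^r=\|h_f\|_{L^\alpha(w)} .
\end{equation}
Part (i) of the next lemma is a variant of the identification of $\Gamma^q_1$ with a Gamma space in \cite{Ne} and \cite{MS}. Part (ii) shows that, although not every decreasing function has the form $h_f$, those which do are stable under horizontal slicing.

\begin{lem}\label{slice}
(i) If $u$ is positive and decreasing, then $N_u(f)=(\int_0^\infty h_fu\,d\sigma)^{1/r}$ is subadditive in $f$.

(ii) If $f^*\in\D$ and $0\le\lambda_0\le\lambda_1<\infty$, there is $g\in\D$ such that
$$h_g=\min(h_f,\lambda_1)-\min(h_f,\lambda_0)\quad\text{a.e.}$$
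\end{lem}

\begin{proof}
By \eqref{transfer}, $N_u(f)^r=\int_0^\infty F(|\{u>\lambda\}|)^r\,d\lambda$. Since $F$ is subadditive in $f$, (i) follows from Minkowski's inequality.

To prove (ii), call the right-hand side $k$, assume $k\ne0$, and put $G(t)=(\int_0^tk\,d\sigma)^{1/r}$. Let $a=|\{h_f\ge\lambda_1\}|$ and $b=|\{h_f>\lambda_0\}|$. Then $G$ is linear on $(0,a)$ and constant on $(b,\infty)$. On $(a,b)$,
$$G(t)^r+\lambda_0t^r+c=F(t)^r,\qquad c=\int_0^a(h_f-\lambda_1)\,d\sigma\ge0 .$$
So, for $a<t<b$ and $y\ge0$, we have $y\le G(t)$ if and only if $(y^r+\lambda_0t^r+c)^{1/r}\le F(t)$. The left-hand side is convex in $(t,y)$ and $F$ is concave. Hence $G$ is concave on $(a,b)$.

The one-sided derivatives of $G$ are $k(t\pm)(t/G(t))^{r-1}$, so they do not jump upwards at $a$ or $b$. Thus $G$ is concave on $\R^+$, and $G(t)\le\lambda_1^{1/r}t$. Now take $g=G'$.
\end{proof}

The proof of the next theorem starts from Halperin's level function \cite{Ha}, as does the argument for $L^{p,s}$ in \cite{BKS}. Slicing is what allows an arbitrary weight.

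\begin{teo}\label{sharp}
If $1\le\alpha\le q<\infty$, then, for every weight,
$$K^{q/\alpha}\le T^{q/\alpha}\le K^{q/\alpha}+1 .$$
In particular, $K\le T\le K+1$ for the classical Lorentz spaces $\Lambda^q(w)$.
\end{teo}

\begin{proof}
The lower bound is in Lemma~\ref{chain}. For the upper bound, let $r=q/\alpha$ and write $\|\cdot\|_\alpha$ for the norm of $L^\alpha(w)$. By monotone convergence, it suffices to consider $g=\sum_{j=1}^mf_j\ne0$, with $f_j\ge0$ and $f_j^*\in\D$. The function
$$\gamma=(h_g/\|h_g\|_\alpha)^{\alpha-1}\chi_{\{h_g>0\}}$$
belongs to $\D$, has norm one in $L^{\alpha'}(w)$, and satisfies $\|g\|^r=\int h_g\gamma w$.

Let $\int_0^tu\,d\sigma$ be the least majorant of $\int_0^t\gamma w$ which is a concave function of $t^r$. Then $u$ is positive and decreasing, and there are disjoint bounded intervals $I_k=(a_k,b_k)$ with the following properties (see \cite[Theorem 3.1]{BKS}): $u$ is constant on each $I_k$, $\int_{I_k}u\,d\sigma=\int_{I_k}\gamma w$, and $u\,d\sigma=\gamma w\,dt$ outside $\bigcup I_k$. By Hardy's lemma and Lemma~\ref{slice}(i),
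\begin{equation}\label{first}
\|g\|\le N_u(g)\le\sum_jN_u(f_j).
\end{equation}
Let $f$ be one of the $f_j$, and $h=h_f$. Let $Ph$ be obtained from $h$ by replacing it, on each $I_k$, by its $\sigma$-mean. Then
\begin{equation}\label{second}
N_u(f)^r=\int_0^\infty(Ph)\gamma w\le\|Ph\|_\alpha .
\end{equation}

Consider the slices $h_k=\min(h,h(a_k+))-\min(h,h(b_k-))$. They correspond to disjoint ranges of values, so $\sum h_k\le h$, and hence $\sum h_k^\alpha\le h^\alpha$. On $I_k$ we have $h=h(b_k-)+h_k$. Therefore
$$Ph\le h+\sum_km_k\chi_{I_k},$$
where $m_k$ is the $\sigma$-mean of $h_k$ on $I_k$.

By Lemma~\ref{slice}(ii), $h_k=h_{g_k}$ for some $g_k\in\D$. As $h_k$ is decreasing, $m_k$ does not exceed its $\sigma$-mean on $(0,b_k)$. So \eqref{transfer} gives
$$m_k\le(g_k^{**}(b_k))^r\le K^r\,W(b_k)^{-1/\alpha}\|h_k\|_\alpha .$$
Consequently,
$$\Big\|\sum_km_k\chi_{I_k}\Big\|_\alpha^\alpha\le\sum_km_k^\alpha W(b_k)\le K^{r\alpha}\sum_k\|h_k\|_\alpha^\alpha\le K^{r\alpha}\|h\|_\alpha^\alpha .$$
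Thus $\|Ph\|_\alpha\le(1+K^r)\|f\|^r$, and we conclude by \eqref{first} and \eqref{second}.
\end{proof}

For $\alpha=1$ we obtain the quantitative form of the main theorem of \cite{MS}.

\begin{cor}\label{one}
Let $\alpha=1\le q$. Then $K^q=[w]_{R_q}$, and
$$[w]_{R_q}\le T^q\le[w]_{R_q}+1 .$$
\end{cor}

\begin{proof}
Take $r=q$ and $m(\lambda)=|\{h_f>\lambda\}|$. Since $\min(t,m)^q\,\Omega(t)\le[w]_{R_q}W(m)$ for all $t$ and $m$, \eqref{cake} and \eqref{transfer} give
$$(f^{**}(t))^qW(t)=\Omega(t)\int_0^\infty\min(t,m(\lambda))^q\,d\lambda\le[w]_{R_q}\|f\|^q .$$
The rest follows from Lemma~\ref{chain} and Theorem~\ref{sharp}.
\end{proof}

For $\alpha>1$, the constant $K$ can also be expressed in terms of the weight.

\begin{pro}\label{explicit}
Let $1<\alpha\le q$. For $b>0$, put
$$v_b(x)=b^{\alpha-q-1}W(b)\chi_{(0,b)}(x)+x^{\alpha-q}w(x)\chi_{[b,\infty)}(x),\qquad V_b(x)=\int_0^xv_b .$$
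Then, with constants depending only on $q$ and $\alpha$,
$$T^q\approx K^q\approx\sup_{0<b<t}\Omega(t)\bigg(\int_0^t\Big(\frac{x}{V_b(x)}\Big)^{1/(\alpha-1)}dx\bigg)^{\alpha-1}.$$
\end{pro}

\begin{proof}
Let $D(b,t)$ be the supremum of $(\int_0^tg)^\alpha/\int_0^\infty g^\alpha v_b$ over positive decreasing $g$. Sawyer's duality theorem \cite[Theorem 1]{Sa}, applied to $\chi_{(0,t)}$, states that
$$D(b,t)\approx\bigg(\int_0^t(x/V_b(x))^{1/(\alpha-1)}\,dx\bigg)^{\alpha-1}.$$
By Jensen's inequality, we may restrict the supremum to functions $g$ which are constant on $(0,b)$, vanish on $(t,\infty)$, and have integral $1$. These satisfy $g^{**}(x)\le1/\max(x,b)$. Hence $\Omega(t)\le K^q\|g\|^q\le K^q\int g^\alpha v_b$, that is, $\Omega(t)D(b,t)\le K^q$.

Conversely, suppose that $F(t)=1$. Choose $b$ with $F(b)=1/2$, and let $g=\min(f^*,f^*(b))$. Then $\int_0^tg\ge1/2$ and $f^{**}(x)\ge1/(2\max(x,b))$. So $\int g^\alpha v_b\le2^{q-\alpha}\|f\|^q$, and
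$$(f^{**}(t))^qW(t)=\Omega(t)\le2^q\,\Omega(t)D(b,t)\|f\|^q .\qedhere$$
\end{proof}

When $\alpha<1$, the relevant quantity is an integral over large values of the variable.

\begin{teo}\label{small}
Let $0<\alpha<1\le q$, $\beta=1/(1-\alpha)$, and
$$A=\sup_{t>0}\frac1{\Omega(t)}\bigg(\int_t^\infty\Omega(x)^\beta\,\frac{dx}x\bigg)^{1/\beta}.$$
Then $A^{1/q}/8\le M\le T\le16A^{1/q}$.
\end{teo}

\begin{proof}
Fix $t>0$ and let $\chi_j=\chi_{(0,2^jt)}$, $j\ge0$. Given $c_j\ge0$ with $\sum c_j=1$, the function
$$g=\frac12\chi_0+\frac12\sum_jc_j2^{-j}\chi_j$$
satisfies $g\prec\chi_0$ and $g^{**}(x)\ge\frac12\min(1,t/x)\ge\frac14\sum_j2^{-j}\chi_j(x)$. Since $(q-\alpha)\beta\ge1$, H\"older's inequality gives $\sum x_j^\alpha y_j^{q-\alpha}\le(\sum x_j)^\alpha(\sum y_j)^{q-\alpha}$ for positive sequences. Hence
$$M^qW(t)\ge\|g\|^q\ge4^{-q}t^q\sum_jc_j^\alpha\,\Omega(2^jt).$$
The supremum of the last sum over $(c_j)$ is $(\sum_j\Omega(2^jt)^\beta)^{1/\beta}$. As $\Omega\le2^q\Omega(2^jt)$ on $(2^{j-1}t,2^jt)$, we get $A\le8^qM^q$.

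Assume now that $A<\infty$. We construct an equivalent norm of the form $N_u$, with $r=q$. Put
$$\eta(x)=(q+1)x\int_x^\infty\frac{w(y)}{y^{q+1}}\,dy,\qquad u(x)=\bigg(\int_x^\infty\eta(y)^\beta\,\frac{dy}y\bigg)^{1/\beta}.$$
Given $t$, split $w=w\chi_{(0,t)}+w\chi_{[t,\infty)}$. Let $\eta_1,\eta_2$ and $u_1,u_2$ be the corresponding functions, so that $u\le u_1+u_2$. Minkowski's integral inequality gives $u_1(x)\le(q+1)\int_x^tw(y)y^{-q}\,dy$ for $x<t$. By Fubini's theorem,
$$\eta_2(x)\le(q+1)^2\int_1^\infty(\Omega\chi_{(t,\infty)})(xz)\,\frac{dz}{z^2},$$
and so $u_2\le(q+1)^2A\,\Omega(t)$. The monotonicity of $W$ shows that $A\ge(q\beta)^{-1/\beta}\ge1/(2q)$. Therefore
$$\int_0^tu\,d\sigma\le\big((q+1)+(q+1)^2A\big)W(t)\le8^qA\,W(t).$$
By Hardy's lemma and $f^*\le f^{**}$,
\begin{equation}\label{up}
N_u(f)^q\le8^qA\int_0^\infty f^*(f^{**})^{q-1}w\le8^qA\,\|f\|^q .
\end{equation}

In the other direction, $\int_0^tx^{q-1}\eta(x)\,dx=\int_0^\infty\min(1,t/y)^{q+1}w(y)\,dy\ge W(t)$. By Hardy's lemma and H\"older's inequality on the set $\{u>0\}$,
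\begin{align*}
\|f\|^q&\le\int(tf^*)^\alpha F^{q-\alpha}\eta\,\frac{dt}t\\
&\le\bigg(\int f^*F^{q-1}u\,dt\bigg)^\alpha\bigg(\int F^q\eta^\beta u^{1-\beta}\,\frac{dt}t\bigg)^{1-\alpha}.
\end{align*}
The first of the last two integrals is $N_u(f)^q/q$. Since $\eta^\beta u^{1-\beta}/t=-\beta u'$ and $u(\infty)=0$, the second is $\beta N_u(f)^q$. Hence $\|f\|^q\le\beta^{1/\beta}N_u(f)^q\le2N_u(f)^q$. Together with \eqref{up} and Lemma~\ref{slice}(i), this gives $T^q\le16^qA$.
\end{proof}

\begin{obs}
Theorems~\ref{sharp} and \ref{small} show that $M\le T\le128M$ whenever $q\ge1$. By Lemma~\ref{chain}, if moreover $0<\alpha<q$, the constant for two summands controls the constant for any number of them:
$$Q\le T\le128\,(2Q)^{q/(q-\alpha)} .$$
\end{obs}

Lorentz \cite{Lo} proved that $\|\cdot\|_{\Lambda^q(w)}$ is a norm if and only if $q\ge1$ and $w$ is decreasing. This is the case $\alpha=q$ of the following result.

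\begin{teo}\label{lorentz}
Let $0<\alpha\le q<\infty$. Then $\|\cdot\|_{\G}$ is a norm if and only if $\alpha\ge1$ and $t^{1-q/\alpha}w(t)$ is a.e.\ equal to a decreasing function.
\end{teo}

\begin{proof}
Let $r=q/\alpha$. If the conditions hold, then in the proof of Theorem~\ref{sharp} the function $\gamma w/(rt^{r-1})$ is already decreasing. We can take it as $u$, with $P$ the identity, and we get $T=1$.

Conversely, if $T=1$, then $M=1$. Choose $t$ with $W'(t)>0$. The function $g=\chi_{(0,t-\varepsilon)}+\frac12\chi_{[t-\varepsilon,t+\varepsilon)}$ satisfies $g\prec\chi_{(0,t)}$, and $g^{**}=1+O(\varepsilon)$ on its support. Thus
$$0\ge\|g\|^q-W(t)=(2^{1-\alpha}-1)W'(t)\varepsilon+o(\varepsilon),$$
which forces $\alpha\ge1$.

Now fix $b>0$. If $\phi\in\D$ vanishes on $(b,\infty)$, then
$$\|\chi_{(0,b)}+\varepsilon\phi\|^q=W(b)+\varepsilon L(\phi)+O(\varepsilon^2),\qquad L(\phi)=\int_0^b\big(\alpha\phi+(q-\alpha)\phi^{**}\big)w .$$
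The functional $L$ is additive and positively homogeneous, and it respects $\prec$ because $M=1$. Since $\frac12(\chi_{(0,s_1)}+\chi_{(0,s_2)})\prec\chi_{(0,(s_1+s_2)/2)}$, the continuous function
$$L(\chi_{(0,s)})=qW(s)+(q-\alpha)s\int_s^b\frac{w(x)}x\,dx$$
is concave on $(0,b)$. Its second distributional derivative is
$$\alpha w'-(q-\alpha)w/s=\alpha s^{r-1}(s^{1-r}w)' .$$
Hence $(s^{1-r}w)'\le0$ on $(0,b)$, for every $b$.
\end{proof}

We end with examples which show that the lower bound in Theorem~\ref{sharp} is attained for every $\alpha\ge1$, and that the additive constant $1$ cannot be reduced when $\alpha=1$ or $\alpha=q$. We do not know whether it can be reduced for $1<\alpha<q$.

\begin{eje}
(i) Let $w(t)=t^{q/p-1}$, with $1<p<\alpha\le q$. Then
$$T=K=c_{p,\alpha}^{\alpha/q},\qquad c_{p,\alpha}=(p/\alpha)^{1/\alpha}(p'/\alpha')^{1/\alpha'} .$$
For $\alpha=q$, the value $T=c_{p,\alpha}$ is the result of \cite{BKS}, which we use. In the variable $x=t^{q/\alpha}$, the measure $\sigma$ becomes $dx$ and $w\,dt$ becomes a multiple of $x^{\alpha/p-1}dx$. Moreover, $Ph$ is decreasing and $Ph\prec h$. The inequality $M\le T$ for $L^{p,\alpha}$ gives $\|Ph\|_\alpha\le c_{p,\alpha}\|h\|_\alpha$, so $T^{q/\alpha}\le c_{p,\alpha}$ by \eqref{first} and \eqref{second}. On the other hand, testing $K$ at $t=1$ on $x^{-\delta}\chi_{(0,1)}(x)$, with $\delta=(\alpha-p)/(p(\alpha-1))$, gives
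$$K^q\ge(1-\delta p)(1-\delta)^{-\alpha}=c_{p,\alpha}^\alpha .$$

\medskip\noindent
(ii) Let $\alpha=1\le q$ and $R\ge1$. If $w=qt^{q-1}(\chi_{(0,1)}+R\chi_{[1,\infty)})$, then $[w]_{R_q}=R$ and $\|f\|_1^q\le\|f\|^q\le R\|f\|_1^q$. Hence $T^q=R$.

Now let $W(t)=\min(t/\varepsilon,1)^q$ for $t\le1$, and $W(t)=1+R(t^q-1)$ for $t\ge1$, where $0<\varepsilon<1$. Again $[w]_{R_q}=R$. For $m>1$,
$$g_m=\chi_{(0,\varepsilon)}+\frac{1-\varepsilon}{m-\varepsilon}\chi_{[\varepsilon,m)}\prec\chi_{(0,1)},\qquad\|g_m\|^q=1+R\big(1-(g_m^{**}(1))^q\big).$$
Letting $m\to\infty$ we get $T^q\ge1+R(1-\varepsilon^q)$. So both bounds in Corollary~\ref{one} are optimal, for every $q$ and every value of $[w]_{R_q}$.

\medskip\noindent
(iii) Let $\alpha=q>1$. We show that $T-K$ can be arbitrarily close to $1$. Fix $d>c>1$ and $n\ge2$. Put $s_0=b_0=0$, $s_1=1$, $b_k=cs_k$, $s_{k+1}=db_k$ and $W_k=W(s_k)$, where $w=1$ on $(0,1)$,
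$$W(t)=W_k\big(1+c^q((t/s_k)^q-1)\big)\quad\text{on }[s_k,b_k],\quad1\le k\le n,$$
and $w=0$ elsewhere. Then $W_{k+1}=\mu^qW_k$, with $\mu^q=1+c^q(c^q-1)$. Also $K<\infty$, because $w\in B_q$.

Let $\|f\|=1$ and $t\in[s_k,b_k]$. Write $x^q=\int_0^{s_k}(f^*)^qw$ and $y^q=1-x^q$. We estimate $F(b_{k-1})$ by means of $K$, the integral over $(b_{k-1},s_k)$ by monotonicity (by H\"older's inequality if $k=1$), and the integral over $(s_k,t)$ by H\"older's inequality. This gives
$$F(t)\le s_kW_k^{-1/q}\big(K/d+x+c^{-1}y(\log c)^{1/q'}\big).$$
Now $W(t)^{1/q}/t\le cW_k^{1/q}/s_k$, so
$$f^{**}(t)W(t)^{1/q}\le cK/d+(c^{q'}+\log c)^{1/q'} .$$
The same bound holds for $t<1$, and on the intervals where $W$ is constant. Hence
$$K\le(1-c/d)^{-1}(c^{q'}+\log c)^{1/q'} .$$

On the other hand, $f=\sum_{k=1}^nW_k^{-1/q}\chi_{[s_{k-1},s_k)}$ satisfies $\|f\|^q\le n$. Averaging $f$ over the intervals $(b_{k-1},b_k)$ produces a decreasing $g\prec f$. For $k<n$, its value on the $k$-th interval is at least $W_{k+1}^{-1/q}(1+\theta(\mu-1))$, where $\theta=(1-1/d)/c$. Therefore
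$$T\ge(1-1/n)^{1/q}\big(1+\theta(\mu-1)\big)(1-\mu^{-q})^{1/q} .$$
Let $d,n\to\infty$, and then $c\to\infty$. Since $\mu=c^2+O(c^{2-q})$, the two estimates become $K\le c+o(1)$ and $T\ge c+1-o(1)$.
\end{eje}

\end{document}
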